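# Poisson Empirical Bayes without a Bet on Smoothness: A Resolution Limit and the Exact Price of Honest Confidence Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical Bayes confidence sets for Poisson means can imitate the oracle when the prior is known to be a Gamma mixture. We determine how short such sets can be when marginal coverage must hold under every prior. The answer follows from a sharp resolution limit. Near a point $t$, a sample of $n$ counts determines the oscillations of the prior at frequencies below $\sqrt{\tau\log n/t}$ and cannot detect those above it, where $\tau$ is an explicit function of the exponential tail rate of the prior. Inference then reduces to extremal problems for band-limited functions. At a regular prior, the shortest honest sets exceed the oracle length by $(\mathcal C+o(1))/\log n$, and we give $\mathcal C$ in closed form. One tuning-free procedure, valid in finite samples under all priors, attains this constant at every regular prior simultaneously. Any correctly calibrated procedure with a smaller constant, including the Gamma-smoothed plug-in, undercovers by at least order $1/\sqrt{\log n}$ at an indistinguishable prior. We also find the exact asymptotic length of honest confidence intervals for the prior and posterior distribution functions.

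## 1 Introduction

We study counts generated by the Poisson mixture

$$
X_i\mid\theta_i\overset{ind}{\sim}\mathrm{Poi}(\theta_i),\qquad \theta_i\overset{iid}{\sim}G,\qquad i=1,\dots,n, \tag{1.1}
$$

with an unknown prior $G$ on $[0,\infty)$. Point estimation of the latent means, which began with Robbins (1956), is well understood. Empirical Bayes (EB) rules have nearly parametric regret for subexponential priors, without any smoothness (Polyanskiy and Wu, 2021; Jana, Polyanskiy and Wu, 2025).

Confidence sets are harder. The intervals of Garwood (1936) are always valid, but they borrow no strength across units. Kim (2026) shows that the shortest sets with marginal coverage $1-\beta$ threshold the posterior density at a single level, and estimates them with a Gamma-smoothed nonparametric maximum likelihood estimator (NPMLE). The coverage error is polynomially small when $G$ is a Gamma mixture with known shape and with rates in a known compact interval. This guarantee depends on a bet on smoothness.

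We ask how short the sets can be if they must cover whether or not the bet is right. Call a procedure *honest* if it has marginal coverage $1-\beta$ under every prior. We find the exact first-order cost of honesty. For example, if $G=\mathrm{Gamma}(\kappa,\lambda)$ with shape $\kappa\ge1$ and rate $\lambda$, then for all but countably many $\beta$,

$$
\frac{\text{shortest honest expected length at }G}{\text{oracle expected length at }G}
=1+\frac{\pi^2}{3}\,\frac{\sqrt{1+1/\lambda}\;\operatorname{arsinh}\sqrt\lambda+o(1)}{\log n}. \tag{1.2}
$$

The lower bound in (1.2) applies even to honest procedures designed for this particular $G$. The upper bound is attained without any knowledge of $G$.

### 1.1 Main contributions

- We prove a sharp resolution limit for Poisson mixtures (Theorem 3.1). Below an explicit local frequency, all priors compatible with the data agree, however irregular they are. Above it, the prior can be perturbed without detection.

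- We obtain the exact asymptotic length of honest confidence intervals for prior and posterior distribution functions (Theorem 3.2).

- We obtain the exact excess length of optimal honest marginal coverage sets (Theorem 4.1). The procedure that attains it needs no input other than $\beta$. At every prior with a finite mean, it also competes with all honest procedures tailored to that prior (Theorem 2.1).

- We show that this constant is a threshold. Saving a fixed fraction of the $1/\log n$ excess length causes a much larger loss of coverage, of order at least $1/\sqrt{\log n}$ (Theorem 4.2). This applies to the Gamma-smoothed plug-in sets (Corollary 4.1).

### 1.2 Related work

Our starting point is Kim (2026), together with its Gaussian counterpart by Kim and Sen (2026). We use their oracle and the coverage criterion of Morris (1983). For normal means, Xie (2026) obtains asymptotic coverage at logarithmic rates from estimated posterior quantiles. Armstrong, Kolesár and Plagborg-Møller (2022) calibrate intervals against the worst prior satisfying a few moment conditions. Zheng, Zhou and Zhu (2026) obtain finite-sample marginal coverage by inverting conformal prediction sets. To our knowledge, none of this work identifies even the order of the excess length that honesty requires in (1.1). Our procedure combines the worst-case calibration of Armstrong et al. with the $F$-localization of Ignatiadis and Wager (2022).

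Logarithmic rates for estimating a Poisson mixing distribution are due to Zhang (1995), Loh and Zhang (1996), Hengartner (1997) and Roueff and Rydén (2005). Butucea and Tsybakov (2008) find sharp constants in additive deconvolution, where the frequency cutoff does not depend on location. In the Poisson model it depends on both the location and the far tail of the prior.

Several of our tools come from elsewhere. Comte and Genon-Catalot (2015) use Laguerre expansions for Poisson mixtures. The Laguerre scaling that we use appears in the regret lower bound of Polyanskiy and Wu (2021), who perturb a Gamma prior. The positivity of alternating Laguerre sums is classical (Askey and Gasper, 1976). The extremal functions are those of Beurling, Selberg and Vaaler (Vaaler, 1985).

## 2 Honest marginal coverage and localized calibration

Write $p_\theta(x)=e^{-\theta}\theta^x/x!$, $f_G(x)=\int p_\theta(x)\,dG(\theta)$ and $f_G(A)=\sum_{x\in A}f_G(x)$. Fix $\beta\in(0,1)$. We use $X_1,\dots,X_n$ to build a set for a further independent pair $(X,\theta)$. Leaving out one unit at a time then gives sets for all units in a sample of size $n+1$.

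A *rule* is a Borel function $\varphi:\mathbb Z_+\times[0,\infty)\to[0,1]$. It reports the set $\{\theta:\varphi(X,\theta)>\xi\}$, where $\xi$ is an independent uniform variable. Any randomized or nonrandomized set has the same coverage and expected length as the rule given by its inclusion probabilities. Define

$$
c_\varphi(\theta)=\sum_x p_\theta(x)\varphi(x,\theta),\qquad
\mathrm{Cov}_G(\varphi)=\int c_\varphi\,dG,\qquad
\mathrm{Len}_G(\varphi)=\sum_x f_G(x)\int\varphi(x,\theta)\,d\theta .
$$

A *procedure* $\tilde\varphi_n$ is a rule that depends on $X_1,\dots,X_n$. It is *honest* if $\mathbb E_{G'}\mathrm{Cov}_{G'}(\tilde\varphi_n)\ge1-\beta$ for every prior $G'$. The oracle length and the optimal honest length at $G$ are

$$
R^*(G)=\inf\{\mathrm{Len}_G(\varphi):\mathrm{Cov}_G(\varphi)\ge1-\beta\},\qquad
R_n(G)=\inf_{\tilde\varphi_n\text{ honest}}\mathbb E_G\mathrm{Len}_G(\tilde\varphi_n).
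$$

The second infimum allows the procedure to be tailored to $G$.

We now define a single procedure. Let $\eta_n=2\sqrt{\log n/n}$ and $\gamma_n=4n^{-3}$, and assume $\gamma_n\le\beta/2$. Put

$$
d_n(f,f')=\max_A\big|\sqrt{f(A)}-\sqrt{f'(A)}\big|,
$$

where $A$ ranges over the sets $\{x\}$ for $0\le x<n$ and $[x,\infty)$ for $1\le x\le n$. With $\hat f_n$ the empirical distribution of the counts, set

$$
\widehat{\mathcal G}_n=\{G':d_n(f_{G'},\hat f_n)\le\eta_n\},\qquad
B_n(G)=\{G':d_n(f_{G'},f_G)\le3\eta_n\}.
$$

Let $\Phi_n$ consist of the rules that vanish outside $\{x<n\}\times[0,n)$ and are constant in $\theta$ on each cell $[j/n,(j+1)/n)$. Let $\hat\varphi_n$ be a solution of

$$
\min_{\varphi\in\Phi_n}\ \sum_{x<n}\Big(\sqrt{\hat f_n(x)}+\eta_n\Big)^2\int\varphi(x,\theta)\,d\theta
\quad\text{subject to}\quad
\mathrm{Cov}_{G'}(\varphi)\ge1-\beta+\gamma_n\ \text{ for all }G'\in\widehat{\mathcal G}_n. \tag{2.1}
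$$

This is a semi-infinite linear program. If it is infeasible, let $\hat\varphi_n$ be the Garwood interval at level $1-\beta/2$. The following guarantees, proved in Appendix A, need no regularity.

**Theorem 2.1.**

*(i) The procedure $\hat\varphi_n$ is honest.*

*(ii) If $G$ has a finite mean, then $\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)\to R^*(G)$.*

*(iii) For such $G$, let $\rho_n=\min_{1\le N\le n}\{N^3\eta_n^2+f_G([N,\infty))\}$. There are $C$ and $n_0$, depending only on $(G,\beta)$, such that for all $n\ge n_0$ and $m\ge1$,*

$$
\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)\le R_m(G)+C\sqrt{m\rho_n}.
$$

**Remark 2.1 (Comparison with tailored procedures).** If $G$ has an exponential moment, then $\rho_n=O((\log n)^4/n)$. Up to a polynomially small error, $\hat\varphi_n$ is then as short as every honest procedure based on $n^{1-\varepsilon}$ observations. This includes discrete and compactly supported priors.

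## 3 The resolution limit of the Poisson mixture model

### 3.1 Visible and invisible frequencies

The exact results are evaluated at priors of the following kind. Coverage is still required under all priors.

**Assumption 3.1.** $G$ has a finite mean and a density $g$ that is continuous and positive on $(0,\infty)$. Moreover, $-\theta^{-1}\log g(\theta)\to\lambda\in[0,\infty)$ as $\theta\to\infty$.

Examples include Gamma mixtures with rates in a compact subset of $(0,\infty)$, inverse Gaussian laws, and lognormal laws, for which $\lambda=0$. Define

$$
\tau(\lambda)=\frac{\sqrt{\lambda(1+\lambda)}}{\operatorname{arsinh}\sqrt\lambda},\qquad \tau(0)=1,\qquad
\Omega_n(t)=\sqrt{\frac{\tau(\lambda)\log n}{t}} .
$$

The function $\tau$ is continuous on $[0,\infty)$. A *wave packet* is a function

$$
\psi(\theta)=\chi(\theta)\int e^{i\omega\theta}\,\zeta(d\omega),
$$

where $\chi$ is smooth and compactly supported on $[0,\infty)$, and $\zeta$ is a complex measure of total variation at most one. The amplitude $\chi$ need not vanish at $0$. The next theorem, proved in Appendix B.1, identifies $\Omega_n(t)$ as the cutoff frequency at $t$.

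**Theorem 3.1.** *Let Assumption 3.1 hold. Fix $\chi$, $t>0$, $\varepsilon\in(0,1)$ and $A>0$. There are constants $C,c>0$ such that the following hold for all large $n$, uniformly in $\zeta$.*

*(i) If $\operatorname{supp}\chi\subset[0,t]$ and $\zeta$ is supported on $|\omega|\le(1-\varepsilon)\Omega_n(t)$, then*

$$
\sup_{G'\in B_n(G)}\Big|\int\psi\,d(G'-G)\Big|\le C(\log n)^{-A}.
$$

*(ii) If $\operatorname{supp}\chi\subset[t,\infty)$, $\zeta$ is supported on $|\omega|\ge(1+\varepsilon)\Omega_n(t)$, and $\psi$ is real, then there is a real function $r$ with $|r|\le C(\log n)^{-A}g$ and $\int(\psi+r)\,d\theta=0$ such that*

$$
\sum_x\frac1{f_G(x)}\Big(\int p_\theta(x)\,(\psi+r)(\theta)\,d\theta\Big)^2\le Cn^{-1-c}.
$$

In (ii), whenever $g+\psi+r\ge0$, this function is the density of a prior that no test based on $n$ counts can distinguish from $G$.

**Remark 3.1 (Proof strategy).** The first $k\asymp\log n$ coefficients of the prior in a suitable Laguerre system are estimable, and the later ones are not. Near $t$, the $k$th Laguerre function oscillates at a frequency proportional to $\sqrt{k/t}$. The main difficulty in (i) is that $G'$ need not share the tail of $G$. We control its tail using only the positivity of $G'$ and of the alternating Laguerre sums.

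### 3.2 Prior and posterior distribution functions

Write $\pi_G(\theta\mid x)=p_\theta(x)g(\theta)/f_G(x)$. Fix $t>0$ and $x\in\mathbb Z_+$, and consider either of the pairs

$$
T(G)=G([0,t]),\quad w_n=\frac{2\pi\, g(t)}{\Omega_n(t)};
\qquad\qquad
T(G)=\mathbb P_G(\theta\le t\mid X=x),\quad w_n=\frac{2\pi\,\pi_G(t\mid x)}{\Omega_n(t)}.
$$

In the second case, priors with $f_{G'}(x)=0$ are excluded. The following theorem is proved in Appendix B.2.

**Theorem 3.2.** *Let $G$ satisfy Assumption 3.1.*

*(i) The interval $[\inf_{\widehat{\mathcal G}_n}T,\ \sup_{\widehat{\mathcal G}_n}T]$ has coverage at least $1-\gamma_n$ under every prior. Its expected length under $G$ is at most $(1+o(1))w_n$.*

*(ii) Any confidence set for $T$ with coverage at least $1-\alpha_n$ under every prior has expected length at least $(1-\alpha_n-o(1))w_n$ under $G$.*

Thus these $F$-localization intervals are asymptotically optimal, including the constant.

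**Remark 3.2 (The classical NPMLE).** The proofs use only that the radius of $B_n(G)$ is $n^{-1/2+o(1)}$. When $\lambda>0$, the classical NPMLE has squared Hellinger risk $O(\log n/n)$ (Jana et al., 2025). It therefore estimates $T(G)$ to within $(1+o_P(1))w_n$. Its discreteness occurs at a scale that no honest method can resolve.

## 4 Optimal honest marginal coverage sets

### 4.1 The exact price of honesty

We require the endpoints of the oracle sets to be in general position.

**Assumption 4.1.** There is $k^*>0$ with $\mathbb P_G(\pi_G(\theta\mid X)\ge k^*)=1-\beta$. The set

$$
\mathcal E=\{(x,t):t>0,\ \pi_G(t\mid x)=k^*\}
$$

is finite, and no two of its elements share the same $t$. At each $(x,t)\in\mathcal E$, the function $\pi_G(\cdot\mid x)$ has a nonzero derivative.

Our main result is proved in Appendix C.1.

**Theorem 4.1.** *Under Assumptions 3.1 and 4.1,*

$$
\lim_{n\to\infty}(\log n)\{R_n(G)-R^*(G)\}
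=\lim_{n\to\infty}(\log n)\{\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)-R^*(G)\}=\mathcal C(G),
$$

*where*

$$
\mathcal C(G)=\frac{\pi^2}{3\,\tau(\lambda)}\sum_{(x,t)\in\mathcal E}f_G(x)\;t\;\big|\partial_\theta\log\pi_G(t\mid x)\big|\ \in(0,\infty). \tag{4.1}
$$

**Remark 4.1 (Interpretation of the constant).** Because $X$ is discrete, the coverage function of the oracle jumps at each endpoint $t$. A jump contains frequencies above $\Omega_n(t)$, so its contribution to coverage cannot be certified from the data. The remedy is to blur the endpoint over a width of order $1/\Omega_n(t)$. The oracle is indifferent about points at its boundary, so blurring costs only order $1/\Omega_n(t)^2$. The optimal blur is Vaaler's band-limited approximation of the sign function, which gives the factor $\pi^2/3$.

### 4.2 Sets that pay less than the price

The next theorem, proved in Appendix C.2, contains the lower bound of Theorem 4.1.

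**Theorem 4.2.** *Let Assumptions 3.1 and 4.1 hold. Let $\tilde\varphi_n$ be any procedures with*

$$
\mathbb E_G\mathrm{Cov}_G(\tilde\varphi_n)\ge1-\beta-o(1/\log n),\qquad
\limsup_n\,(\log n)\{\mathbb E_G\mathrm{Len}_G(\tilde\varphi_n)-R^*(G)\}<\mathcal C(G).
$$

*Then there are $c>0$ and priors $G_n$, with densities between $g/2$ and $3g/2$, such that $\mathrm{TV}(f_G^{\otimes n},f_{G_n}^{\otimes n})\to0$ and, for all large $n$,*

$$
\mathbb E_{G_n}\mathrm{Cov}_{G_n}(\tilde\varphi_n)\le1-\beta-\frac{c}{\sqrt{\log n}} .
$$

*The same implication holds along any subsequence.*

We now specialize to the model of Kim (2026). The proof is in Appendix C.3.

**Corollary 4.1.** *Let $G=\int\mathrm{Gamma}(\kappa,\lambda')\,dH(\lambda')$, where $H$ is supported on $[L,U]\subset(0,\infty)$. For all but countably many $\beta$, the following hold.*

*(i) Theorem 4.1 applies with $\lambda=\min\operatorname{supp}H$. For a single Gamma law with $\kappa\ge1$, it gives (1.2).*

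*(ii) The plug-in sets based on the smooth NPMLE with shape $\kappa$ and rates in $[L,U]$ satisfy the hypotheses of Theorem 4.2. They therefore undercover by at least $c/\sqrt{\log n}$ at priors indistinguishable from $G$.*

Part (ii) is consistent with the coverage theorem of Kim (2026), because the priors $G_n$ lie outside that model.

**Remark 4.2 (Scope).** The sets given by $\hat\varphi_n$ are randomized. Like the oracle sets, they may be empty or disconnected. The expansions are in $\log n$, and we make no claim about their numerical accuracy at moderate $n$. For priors with superexponential tails, Theorem 2.1 applies, but we do not compute the exact excess length.

# Appendix

Throughout, $f=f_G$, $\eta=\eta_n$ and $\Lambda=\log n$. The positive constants $C$ and $c$ do not depend on $n$. The notation $O(\Lambda^{-\infty})$ means $O(\Lambda^{-A})$ for every $A$.

## A Proofs for Section 2

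We record two elementary facts. For a procedure $\tilde\varphi_m$, consider the deterministic rule $\bar\varphi=\mathbb E_G\tilde\varphi_m$. It satisfies $\mathrm{Len}_G(\bar\varphi)=\mathbb E_G\mathrm{Len}_G(\tilde\varphi_m)$ and, for every prior $G'$,

$$
\big|\mathrm{Cov}_{G'}(\bar\varphi)-\mathbb E_{G'}\mathrm{Cov}_{G'}(\tilde\varphi_m)\big|
\le\mathrm{TV}(f^{\otimes m},f_{G'}^{\otimes m})
\le\Big\{m\sum_x\big(\sqrt{f(x)}-\sqrt{f_{G'}(x)}\big)^2\Big\}^{1/2}. \tag{A.1}
$$

The last sum is at most the chi-squared divergence of $f_{G'}$ from $f$. Taking $G'=G$ shows that $R_m(G)\ge R^*(G)$.

Next, $\mathbb P(\mathrm{Poi}(\theta)\ge N)\ge1/2$ when $N$ is an integer and $\theta\ge N$. Hence, for $G'\in B_n(G)$ and $1\le N\le n$,

$$
\mathbb P_{G'}(X\ge N\text{ or }\theta\ge N)\le3f_{G'}([N,\infty))\le6f([N,\infty))+54\eta^2. \tag{A.2}
$$

### A.1 Proof of Theorem 2.1

(i) The Kullback–Leibler divergence between Bernoulli laws with means $q$ and $p$ is at least $(\sqrt q-\sqrt p)^2$. Chernoff's bound and a union bound over $2n$ sets give

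$$
\mathbb P_G(G\notin\widehat{\mathcal G}_n)\le4ne^{-n\eta^2}=\gamma_n. \tag{A.3}
$$

When $G\in\widehat{\mathcal G}_n$, we have $\mathrm{Cov}_G(\hat\varphi_n)\ge1-\beta+\gamma_n$, whether or not (2.1) is feasible. The coverage is thus at least $(1-\gamma_n)(1-\beta+\gamma_n)\ge1-\beta$.

(ii) Fix $\varepsilon>0$. Truncate a nearly optimal rule, and approximate it by continuous functions in $L^1(dG+d\theta)$. This gives a continuous, compactly supported rule $\varphi$ with $\mathrm{Len}_G(\varphi)\le R^*(G)+\varepsilon$ and $\mathrm{Cov}_G(\varphi)\ge1-\beta-\varepsilon$.

Any sequence $G_n\in B_n(G)$ is tight by (A.2). Its limit points have marginal $f$, so they equal $G$ by identifiability (Teicher, 1961). Since $c_\varphi$ is bounded and continuous, $\mathrm{Cov}_{G'}(\varphi)\ge1-\beta-2\varepsilon$ on $B_n(G)$ for large $n$. Lemma A.1 below gives $\limsup_n\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)\le R^*(G)+C\varepsilon$. The reverse inequality follows from (i) and $R_n(G)\ge R^*(G)$.

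(iii) Let $N$ attain $\rho_n$. For $G'\in B_n(G)$,

$$
\sum_x\big(\sqrt{f(x)}-\sqrt{f_{G'}(x)}\big)^2\le9N\eta^2+f([N,\infty))+f_{G'}([N,\infty))\le27\rho_n .
$$

Take any honest $\tilde\varphi_m$, and restrict its average $\bar\varphi$ to $\{x<N\}\times[0,N)$. By (A.1) and (A.2), the restricted rule has coverage at least $1-\beta-\sqrt{27m\rho_n}-54\rho_n$ on $B_n(G)$. Since $\rho_n$ is bounded, Lemma A.1 gives the claim. ∎

**Lemma A.1.** *Let $G$ have a finite mean. There are $C$ and $n_0$, depending only on $(G,\beta)$, with the following property for $n\ge n_0$. Suppose that a rule $\varphi$ vanishes outside $\{x<N\}\times[0,N)$ for an integer $1\le N\le n$, and that $\mathrm{Cov}_{G'}(\varphi)\ge1-\beta-s$ on $B_n(G)$, where $s\ge0$. Then*

$$
\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)\le\mathrm{Len}_G(\varphi)+C\,(s+N^{3/2}\eta+N^2\eta^2).
$$

*Proof.* Work first on the event $G\in\widehat{\mathcal G}_n$, and let $G'\in\widehat{\mathcal G}_n$. Let $\varphi^{\mathrm c}\in\Phi_n$ be obtained by averaging $\varphi$ over each cell. Let $G''$ be obtained by spreading the mass of $G'$ uniformly within each cell.

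Since $\mathrm{TV}(p_\theta,p_{\theta'})\le|\theta-\theta'|$, we have $d_n(f_{G''},f_{G'})\le n^{-1/2}\le\eta$. Hence $G''\in B_n(G)$, and

$$
\mathrm{Cov}_{G'}(\varphi^{\mathrm c})\ge\mathrm{Cov}_{G''}(\varphi)-1/n\ge1-\beta-s-1/n.
$$

By (A.2), there is an integer $N_0=N_0(G,\beta)$ such that $\varphi^0=\mathbf 1(x<N_0,\ \theta<N_0)$ has coverage at least $1-\beta/2$ on $B_n(G)$ for large $n$. The rule $(1-u)\varphi^{\mathrm c}+u\varphi^0$ is therefore feasible in (2.1) for

$$
u=\min\{1,\ 2(s+1/n+\gamma_n)/\beta\}.
$$

The weights in (2.1) lie between $f(x)$ and $(\sqrt{f(x)}+2\eta)^2$. So $\mathrm{Len}_G(\hat\varphi_n)$ is at most the objective value of this feasible rule, which is at most

$$
\mathrm{Len}_G(\varphi)+4\eta N^{3/2}+4\eta^2N^2+Cu .
$$

On the complementary event, $\mathrm{Len}_G(\hat\varphi_n)\le\max(n,C)$, because the Garwood interval has length $O(1+x)$. By (A.3), this event contributes $O(n^{-2})$. ∎

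## B Proofs for Section 3

For $b>0$, let $\ell_j(\theta)=e^{-b\theta}L_j(2b\theta)$, where $L_j$ is the Laguerre polynomial of degree $j$. We use the following standard facts (Szegő, 1975, Chapters 5 and 7).

- The functions $\sqrt{2b}\,\ell_j$ form an orthonormal basis of $L^2(0,\infty)$, and $|\ell_j|\le1$.
- The function $\theta\ell_j$ is a combination of $\ell_{j-1},\ell_j,\ell_{j+1}$ with coefficients $O(j+1)$.
- With $Du=-(\theta u')'+b^2\theta u$ and $E_j=b(2j+1)$, we have $D\ell_j=E_j\ell_j$.
- For $|w|<1$ and $\operatorname{Re}s>0$,

$$
\sum_jw^j\ell_j(\theta)=\frac1{1-w}\exp\Big(-b\theta\,\frac{1+w}{1-w}\Big),\qquad
\int_0^\infty e^{-s\theta}\ell_j(\theta)\,d\theta=\frac{(s-b)^j}{(s+b)^{j+1}}. \tag{B.1}
$$

For $\mu\ge0$, put $Z(w)=1+\mu-b(1+w)/(1-w)$. This map sends the circle $|w|=e^{-v}$ onto the circle with diameter

$$
I_v=\big[\,1+\mu-b\coth(v/2),\ \ 1+\mu-b\tanh(v/2)\,\big].
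$$

When $\mu>0$, we always write $\mu=\sinh^2\nu$ and take $b=\sinh\nu\cosh\nu$. With this choice,

$$
\tau(\mu)=b/\nu,\qquad I_\nu=[-\sqrt{1+\mu},\sqrt{1+\mu}\,],\qquad I_v\subset(0,1)\ \text{ for }v>2\nu. \tag{B.2}
$$

### B.1 Proof of Theorem 3.1

(i) Choose $(1-\varepsilon)^2\tau(\lambda)<\tau_1<\tau_2<\tau(\lambda)$. Take $\mu$ and $b$ from Lemma B.2 below, applied with $\tau_2$. Let $k$ be the largest index with $E_k\le\tau_1\Lambda$, and expand

$$
e^{-\mu\theta}\psi(\theta)=\sum_ja_j\ell_j(\theta)=P(\theta)+Q(\theta),\qquad P=\sum_{j\le k}a_j\ell_j .
$$

Since $|\psi|\le|\chi|$, we have $\sum_j|a_j|^2\le C$.

For $j>k$, $\theta\le t$ and $\omega\in\operatorname{supp}\zeta$, the choice of $\tau_1$ gives $E_j-\theta\omega^2\ge c(E_j+\omega^2)$. Lemma B.1 below then yields $|a_j|\le C_AE_j^{-A}$ for every $A$. The series therefore converges uniformly, and

$$
\sup|Q|=O(\Lambda^{-\infty}),\qquad \|\theta^qQ\|_2\le C_q\quad\text{for each integer }q\ge0. \tag{B.3}
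$$

The second bound uses the three-term recurrence.

Let $G'\in B_n(G)$. By (B.4) below, $\int e^{\mu\theta}P\,d(G'-G)=O(\sqrt\Lambda\,n^{-c})$. By (B.3), $\int e^{\mu\theta}|Q|\,dG=O(\Lambda^{-\infty})$. It remains to bound $\int e^{\mu\theta}|Q|\,dG'$, which we split at $\sqrt\Lambda$.

For the first part, let $x_0=2(1+\mu)\sqrt\Lambda$. For $\theta\le\sqrt\Lambda$, Markov's inequality gives

$$
\sum_{x\le x_0}(1+\mu)^xp_\theta(x)=e^{\mu\theta}\,\mathbb P\{\mathrm{Poi}((1+\mu)\theta)\le x_0\}\ge e^{\mu\theta}/2 .
$$

Since $\sum_x(1+\mu)^xf(x)=\int e^{\mu\theta}dG<\infty$, it follows that

$$
\int_{[0,\sqrt\Lambda]}e^{\mu\theta}\,dG'\le2\sum_{x\le x_0}(1+\mu)^x\{2f(x)+18\eta^2\}\le C .
$$

By (B.3), this part contributes $O(\Lambda^{-\infty})$.

For $\theta>\sqrt\Lambda$ and large $n$, we have $\psi(\theta)=0$, so $Q=-P$. Fix $q$. The function $\theta^qP$ is a combination of $\ell_0,\dots,\ell_{k+q}$, and its $L^2$ norm is at most $C_q$ by (B.3). The absolute values of its coefficients thus sum to at most $C_q\sqrt\Lambda$. Since $E_{k+q}\le\tau_2\Lambda$ for large $n$, (B.5) below gives

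$$
\int_{(\sqrt\Lambda,\infty)}e^{\mu\theta}|P|\,dG'\le\Lambda^{-q/2}\int e^{\mu\theta}|\theta^qP|\,dG'\le C_q\Lambda^{(3-q)/2}.
$$

As $q$ is arbitrary, (i) follows.

(ii) Choose $\mu>\lambda$, $\theta_0\in(0,t)$ and $\tau_1$ such that

$$
\tau(\mu)<\tau_1<(1+\varepsilon)^2\,\tau(\lambda)\,(1-\theta_0/t).
$$

By Assumption 3.1, $g(\theta)\ge ce^{-\mu\theta}$ on $[\theta_0,\infty)$. Integrating against $p_\theta(x)$ gives $f(x)\ge c(1+\mu)^{-x}$ for all $x$.

Let $k$ be the largest index with $E_k\le\tau_1\Lambda$. Expand $e^{\mu\theta}\psi(\theta+\theta_0)=\sum_ja_j\ell_j(\theta)$, and let $P=\sum_{j\le k}a_j\ell_j$. Again $\sum_j|a_j|^2\le C$.

For $j\le k$, $\theta\ge t-\theta_0$ and $\omega\in\operatorname{supp}\zeta$, we have $\theta\omega^2-E_j\ge c(E_j+\omega^2)$ and $\omega^2\ge c\Lambda$. Lemma B.1 gives $\sup|P|=O(\Lambda^{-\infty})$. Define

$$
r_0(\theta)=-\mathbf 1(\theta\ge\theta_0)\,e^{-\mu(\theta-\theta_0)}P(\theta-\theta_0),\qquad
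\Delta(x)=\int p_\theta(x)(\psi+r_0)(\theta)\,d\theta .
$$

Then $|r_0|\le O(\Lambda^{-\infty})\,g$. For $|z|<1+\mu$ and $s=1+\mu-z$, (B.1) gives

$$
\sum_x\Delta(x)z^x=\int e^{-(1-z)\theta}(\psi+r_0)\,d\theta=e^{\theta_0(z-1)}\sum_{j>k}a_j\frac{(s-b)^j}{(s+b)^{j+1}} .
$$

The point $w=(s-b)/(s+b)$ satisfies $Z(w)=z$. By (B.2), $|w|=e^{-\nu}$ on the circle $|z|=\sqrt{1+\mu}$, so the last expression is $O(e^{-k\nu})$ there. Parseval's identity on this circle yields

$$
\sum_x\frac{\Delta(x)^2}{f(x)}\le C\sum_x(1+\mu)^x\Delta(x)^2\le Ce^{-2k\nu}\le Cn^{-\tau_1/\tau(\mu)} .
$$

Finally, let $M=\int(\psi+r_0)\,d\theta=\sum_x\Delta(x)$, which is $O(n^{-1/2})$ by Cauchy–Schwarz. Take $r=r_0-Mg$. This replaces $\Delta$ by $\Delta-Mf$, which does not increase $\sum_x\Delta(x)^2/f(x)$. ∎

**Lemma B.1.** *Let $\chi$ be smooth and compactly supported on $[0,\infty)$, and let $c_0>0$. If $|\theta\omega^2-E_j|\ge c_0(E_j+\omega^2)$ on $\operatorname{supp}\chi$, then for every $A$,*

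$$
\Big|\int_0^\infty\chi(\theta)e^{i\omega\theta}\ell_j(\theta)\,d\theta\Big|\le C(E_j+\omega^2)^{-A},
$$

*where $C$ depends only on $(\chi,b,c_0,A)$.*

*Proof.* Let $u=\chi/(\theta\omega^2-E_j)$, extended by zero off $\operatorname{supp}\chi$. Direct differentiation gives

$$
(D-E_j)(ue^{i\omega\theta})=(\chi-\chi_1)e^{i\omega\theta},\qquad \chi_1=i\omega(2\theta u'+u)-Du .
$$

Integration by parts shows that the left side is orthogonal to $\ell_j$; the boundary term at $0$ vanishes because it carries a factor $\theta$. So $\chi$ may be replaced by $\chi_1$ in the integral.

On $\operatorname{supp}\chi$, the function $1/(\theta\omega^2-E_j)$ and each of its derivatives are $O(1/(E_j+\omega^2))$. Hence $\operatorname{supp}\chi_1\subset\operatorname{supp}\chi$ and

$$
\|\chi_1\|_{C^m}\le C_m(E_j+\omega^2)^{-1/2}\|\chi\|_{C^{m+2}} .
$$

Iterate this step $\lceil2A\rceil$ times and use $|\ell_j|\le1$. ∎

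**Lemma B.2.** *Let Assumption 3.1 hold and let $0<\tau_2<\tau(\lambda)$. There are $\mu\ge0$ and $b>\mu$, with $\int e^{\mu\theta}dG<\infty$, such that for all $G'\in B_n(G)$ and all $j$ with $E_j\le\tau_2\Lambda$,*

$$
\Big|\int e^{\mu\theta}\ell_j\,d(G'-G)\Big|\le Cn^{-c}, \tag{B.4}
$$

$$
\int e^{\mu\theta}|\ell_j|\,dG'\le C\Lambda. \tag{B.5}
$$

*Proof.* Let $h_j(x)$ be the coefficient of $w^j$ in $Z(w)^x/(1-w)$. Since $\sum_xZ^xp_\theta(x)=e^{\theta(Z-1)}$, (B.1) gives $e^{\mu\theta}\ell_j(\theta)=\sum_xh_j(x)p_\theta(x)$. Cauchy's estimate gives, for every $v>0$,

$$
|h_j(x)|\le C_v\,e^{jv}z_v^{\,x},\qquad z_v=\max_{z\in I_v}|z| .
$$

The left side of (B.4) is at most $\sum_x|h_j(x)|\,|f_{G'}(x)-f(x)|$. For $x<n$ we have $|f_{G'}(x)-f(x)|\le6\eta\sqrt{f(x)}+9\eta^2$. Also $j\le\tau_2\Lambda/(2b)$.

Suppose first that $\lambda>0$. Choose $\mu\in(0,\lambda)$ with $\tau(\mu)>\tau_2$, and then $v>2\nu$ with $\tau_2v<2b$. For $\mu'\in(\mu,\lambda)$ we have $f(x)\le C(1+\mu')^{-x}$, so $\sum_x(1+\mu)^{x/2}\sqrt{f(x)}<\infty$. Use the circle $|w|=e^{-\nu}$ for the terms containing $\sqrt{f(x)}$, and the circle $|w|=e^{-v}$ for the others. By (B.2), $z_\nu=\sqrt{1+\mu}$ and $z_v<1$, so the sum is at most

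$$
C\big\{\eta\,n^{\tau_2/(2\tau(\mu))}+(\eta^2+z_v^{\,n})\,n^{\tau_2v/(2b)}\big\}\le Cn^{-c}.
$$

Suppose next that $\lambda=0$, so that $\tau_2<1$. Take $\mu=0$ and $v=b/\tau_3$, where $\tau_2<\tau_3<1$. As $b\to0$ we have $b\coth(v/2)\to2\tau_3<2$, so $z_v<1$ for small $b$. The sum is then at most $C(\eta+z_v^{\,n})n^{\tau_2/(2\tau_3)}\le Cn^{-c}$. This proves (B.4).

For (B.5), let $S_j=\sum_{i\le j}(-1)^i\ell_i$ and $S_{-1}=0$. By (B.1) and Mehler's formula for the Hermite polynomials $H_j$,

$$
\sum_jw^jS_j(\theta)=\frac{e^{-b\theta}}{1-w^2}\exp\Big(\frac{2b\theta w}{1+w}\Big)
=\frac{e^{-b\theta}}{\sqrt{1-w^2}}\sum_j\frac{H_j(\sqrt{b\theta})^2}{2^jj!}\,w^j .
$$

All Taylor coefficients on the right are nonnegative, so $S_j\ge0$. Therefore $|\ell_j|\le S_j+S_{j-1}$, and (B.4) gives

$$
\int e^{\mu\theta}|\ell_j|\,dG'\le2\sum_{i\le j}\Big|\int e^{\mu\theta}\ell_i\,dG'\Big|\le C(j+1).\qquad∎
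$$

### B.2 Proof of Theorem 3.2

We use Vaaler's function and the two Fejér kernels:

$$
V(y)=\Big(\frac{\sin\pi y}{\pi}\Big)^2\Big\{\sum_{m\ne0}\frac{\operatorname{sgn}m}{(y-m)^2}+\frac2y\Big\},\qquad
K(y)=\Big(\frac{\sin\pi y}{\pi y}\Big)^2,
$$

$$
F_N(y)=1+2\sum_{m=1}^N\Big(1-\frac m{N+1}\Big)\cos my\ \ge0 .
$$

The properties of $V$ and $K$ are collected in Lemma B.3 below.

Write $T(G')=\int_{[0,t]}q\,dG'\big/\int q\,dG'$, where $q(\theta)=1$ or $q(\theta)=p_\theta(x)$. For all priors considered in this proof, the denominator is within $O(\eta)$ of its value at $G$. It thus suffices to study the numerator.

Fix small $\varepsilon,d>0$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ near $t$, and supported in $[t-d,t+d]$.

(i) Coverage follows from (A.3). Let $h=2\pi/\{(1-\varepsilon)\Omega_n(t+d)\}$ and $y=(\theta-t)/h$. Define

$$
u_\pm(\theta)=q(\theta)\Big[(1-\chi(\theta))\mathbf 1(\theta\le t)+\chi(\theta)\,\frac{1-V(y)\pm K(y)}2\Big].
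$$

Then $u_-\le q\,\mathbf 1_{[0,t]}\le u_+$ everywhere, including at $\theta=t$. By Lemma B.3 and Theorem 3.1(i) with $\omega=0$, we have $\int u_\pm\,d(G'-G)=O(\Lambda^{-\infty})$ uniformly on $B_n(G)$. The range of the numerator over $B_n(G)$ therefore has length at most

$$
\int(u_+-u_-)\,dG+O(\Lambda^{-\infty})=(1+o(1))\,h\,q(t)g(t).
$$

Since $\widehat{\mathcal G}_n\subset B_n(G)$ with probability at least $1-\gamma_n$, letting $\varepsilon,d\to0$ proves (i).

(ii) Take $d$ so small that $g\ge(1-\varepsilon/2)g(t)$ on $[t-d,t+d]$. Let $\Omega=(1+\varepsilon)\Omega_n(t-d)$, fix $N$ and $\sigma\in(0,\pi)$, and put

$$
\psi_\pm(\theta)=(1-\varepsilon)\,g(t)\,\chi(\theta)\,\{F_N(\Omega(\theta-t)\pm\sigma)-1\}.
$$

Theorem 3.1(ii) supplies corrections $r_\pm$. Because $F_N\ge0$, the functions $g+\psi_\pm+r_\pm$ are densities of priors $G_\pm$ for large $n$. Integration by parts gives

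$$
\int_{[0,t]}q\,d(G_\pm-G)=\pm\frac{(1-\varepsilon)q(t)g(t)}{\Omega}\sum_{m=1}^N2\Big(1-\frac m{N+1}\Big)\frac{\sin m\sigma}m+O(\Omega^{-2}).
$$

The sum tends to $\pi-\sigma$ as $N\to\infty$. Given $\varepsilon'>0$, we can thus choose the parameters so that $T(G_+)-T(G_-)\ge(1-\varepsilon')w_n$ for large $n$.

Every value between $T(G_-)$ and $T(G_+)$ equals $T(G')$ for some mixture $G'$ of $G_-$ and $G_+$. For all such mixtures, $\mathrm{TV}(f^{\otimes n},f_{G'}^{\otimes n})\le Cn^{-c}$. Under $G$, the confidence set therefore contains each of these values with probability at least $1-\alpha_n-Cn^{-c}$. Integrating over the values, as in Pratt (1961), proves (ii). ∎

**Lemma B.3.** *The function $V$ is odd, with $|V|\le1$ and $|V-\operatorname{sgn}|\le K$. Moreover,*

$$
|V(y)-\operatorname{sgn}y|\le C(1+|y|)^{-3},\qquad\int_{\mathbb R}|y|\,|V(y)-\operatorname{sgn}y|\,dy=\frac16. \tag{B.6}
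$$

*Under Assumption 3.1, let $\chi$ be smooth with support in $[0,t]$, let $t'\in[0,t]$, and let $0<2\pi/h\le(1-\varepsilon)\Omega_n(t)$. Then the integrals of $\chi(\theta)V((\theta-t')/h)$ and $\chi(\theta)K((\theta-t')/h)$ against $G'-G$ are $O(\Lambda^{-\infty})$, uniformly in $t'$, $h$ and $G'\in B_n(G)$.*

*Proof.* Vaaler (1985, Lemma 5 and Theorem 6) proves the first two inequalities and the representation

$$
V'(y)=2\int_{-1}^1\hat J(u)e^{2\pi iuy}\,du,\qquad \hat J(u)=\pi u(1-|u|)\cot\pi u+|u| .
$$

For $y>0$, the partial fraction expansion of $\pi^2/\sin^2\pi y$ gives

$$
1-V(y)=\Big(\frac{\sin\pi y}\pi\Big)^2\Big\{\frac1{y^2}+2\sum_{m\ge1}\frac1{(y+m)^2}-\frac2y\Big\}.
$$

This is $O(y^{-3})$ by the Euler–Maclaurin formula.

The Fourier transform of $V-\operatorname{sgn}$ is $(\hat J(u)-1)/(\pi iu)$, and $\hat J(u)=1-\pi^2u^2/3+O(|u|^3)$. Differentiating at $u=0$ gives $\int y\,(V(y)-\operatorname{sgn}y)\,dy=-1/6$. The integrand is nonpositive because $|V|\le1$, so (B.6) follows.

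For the last claim, we have $K(y)=\int_{-1}^1(1-|u|)e^{2\pi iuy}du$ and

$$
V\Big(\frac{\theta-t'}h\Big)=(\theta-t')\int_0^{1/h}V'(v(\theta-t'))\,dv .
$$

Both test functions are therefore combinations, with coefficients $O(\sqrt\Lambda)$, of wave packets with amplitudes $\chi$ and $\theta\chi$ and frequencies at most $2\pi/h$. Theorem 3.1(i) applies. ∎

## C Proofs for Section 4

Let $w_x(\theta)=p_\theta(x)g(\theta)-k^*f(x)$ and $\varphi^*(x,\theta)=\mathbf 1(w_x(\theta)\ge0)$, extended to $\theta=0$ by continuity. Each oracle set has length at most $1/k^*$. By Assumption 4.1, it is therefore a finite union of bounded intervals, and it is empty unless $x$ appears in $\mathcal E$. In particular, $\mathcal E$ is nonempty.

For any rule of finite length, $k^*\mathrm{Len}_G(\varphi)-\mathrm{Cov}_G(\varphi)=-\sum_x\int w_x\varphi\,d\theta$. It follows that $R^*(G)=\mathrm{Len}_G(\varphi^*)$ and

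$$
k^*\{\mathrm{Len}_G(\varphi)-R^*(G)\}=\mathrm{Cov}_G(\varphi)-(1-\beta)+\mathrm{Reg}(\varphi),\qquad
\mathrm{Reg}(\varphi):=\sum_x\int|w_x|\,|\varphi-\varphi^*|\,d\theta. \tag{C.1}
$$

Index the elements of $\mathcal E$ by $t$, writing them as $(x_t,t)$. Put $m_t=w_{x_t}'(t)$ and $s_t=\operatorname{sgn}m_t$. Since $m_t=k^*f(x_t)\,\partial_\theta\log\pi_G(t\mid x_t)$, definition (4.1) reads

$$
\frac{k^*\mathcal C(G)}\Lambda=\frac{\pi^2}3\sum_t\frac{|m_t|}{\Omega_n(t)^2}. \tag{C.2}
$$

Given small $\varepsilon>0$, choose $d\in(0,\varepsilon)$ so that the intervals $J_t=[t-d,t+d]\subset(0,\infty)$ are disjoint and

$$
1-\varepsilon\le\frac{w_{x_t}(\theta)}{m_t(\theta-t)}\le1+\varepsilon\qquad\text{on }J_t\setminus\{t\}. \tag{C.3}
$$

Let $\chi_t$ be smooth, with $0\le\chi_t\le1$, equal to $1$ near $t$, and supported in $J_t$.

### C.1 Proof of Theorem 4.1

If $\liminf_n\Lambda\{R_n(G)-R^*(G)\}<\mathcal C(G)$, then some honest procedures satisfy the hypotheses of Theorem 4.2 along a subsequence. The conclusion of that theorem contradicts their honesty. Since $\hat\varphi_n$ is honest, it remains to bound its length from above.

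*Step 1: blurring the endpoints.* Let $h_t=2\pi/\{(1-\varepsilon)\Omega_n(t+d)\}$. For $|\sigma|\le1$, define $\varphi_\sigma$ to equal $\varphi^*$, except that for $\theta\in J_t$,

$$
\varphi_\sigma(x_t,\theta)=(1-\chi_t(\theta))\,\varphi^*(x_t,\theta)+\chi_t(\theta)\,\frac{1+V(y-\sigma)}2,\qquad y=\frac{s_t(\theta-t)}{h_t}.
$$

This is a rule because $|V|\le1$. At $x=x_t$ and almost every $\theta\in J_t$,

$$
\varphi_\sigma-\varphi^*=\chi_t\,\{V(y-\sigma)-\operatorname{sgn}y\}/2 .
$$

*Step 2: coverage and length under $G$.* We have $\int\{V(y-\sigma)-\operatorname{sgn}y\}\,dy=-2\sigma$. For fixed $\sigma$, dominated convergence gives

$$
\mathrm{Cov}_G(\varphi_\sigma)-(1-\beta)=-(\sigma+o(1))\sum_th_t\,p_t(x_t)\,g(t).
$$

The left side is continuous in $\sigma$, so there are $\sigma_n\to0$ with $\mathrm{Cov}_G(\varphi_{\sigma_n})=1-\beta$ for large $n$. By (C.3), (B.6) and dominated convergence,

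$$
\mathrm{Reg}(\varphi_{\sigma_n})=(1+o(1))\sum_t\frac{|m_t|h_t^2}2\int|y|\,|V(y)-\operatorname{sgn}y|\,dy=(1+o(1))\sum_t\frac{|m_t|h_t^2}{12}.
$$

Now (C.1) and (C.2) give

$$
\mathrm{Len}_G(\varphi_{\sigma_n})\le R^*(G)+\{1+O(\varepsilon)+o(1)\}\,\mathcal C(G)/\Lambda .
$$

*Step 3: coverage on $B_n(G)$.* The coverage function of $\varphi_{\sigma_n}$ is the sum of a fixed smooth function with compact support in $[0,\infty)$ and the terms

$$
\tfrac12\,s_t\,p_\theta(x_t)\,\chi_t(\theta)\,V\Big(\frac{\theta-t-s_th_t\sigma_n}{h_t}\Big).
$$

By Theorem 3.1(i) with $\omega=0$ and Lemma B.3, $\mathrm{Cov}_{G'}(\varphi_{\sigma_n})\ge1-\beta-O(\Lambda^{-\infty})$ uniformly on $B_n(G)$. Lemma A.1, with a fixed $N$, yields

$$
\mathbb E_G\mathrm{Len}_G(\hat\varphi_n)\le\mathrm{Len}_G(\varphi_{\sigma_n})+O(\Lambda^{-\infty}).
$$

Letting $\varepsilon\to0$ finishes the proof. ∎

### C.2 Proof of Theorem 4.2

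Let $\bar\varphi=\mathbb E_G\tilde\varphi_n$. By the hypotheses and (C.1), there is $\varepsilon_0>0$ such that for large $n$,

$$
\mathrm{Reg}(\bar\varphi)\le(1-2\varepsilon_0)\,\frac{k^*\mathcal C(G)}\Lambda,\qquad
\mathrm{Cov}_G(\bar\varphi)\le1-\beta+\frac C\Lambda. \tag{C.4}
$$

Take $W$ from Lemma C.1 below, put $\Omega_t=(1+\varepsilon)\Omega_n(t-d)$, and define

$$
\delta=\sum_t\delta_t,\qquad
\delta_t(\theta)=\chi_t(\theta)\,\frac{m_t}{p_\theta(x_t)}\,\frac{W(\Omega_t(\theta-t))}{\Omega_t}.
$$

Then $\sup|\delta|=O(\Lambda^{-1/2})$.

*Step 1: the perturbation leaves the oracle sets unchanged.* We claim that for large $n$, the function $w_x+p_\theta(x)\delta$ is nonnegative where $w_x>0$ and nonpositive where $w_x<0$. Only the intervals $J_t$ need to be checked.

For $x=x_t$, the claim follows from (C.3) and $W(y)/y\ge-(1-\varepsilon)$.

For $x\ne x_t$, the continuous function $w_x/p_\theta(x)=g-k^*f(x)/p_\theta(x)$ has no zero on $J_t$. Moreover,

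$$
\frac{f(x)}{p_\theta(x)}=\int e^{\theta-\theta'}(\theta'/\theta)^x g(\theta')\,d\theta'\to\infty\qquad\text{as }x\to\infty,
$$

uniformly on $J_t$. Thus $|w_x|/p_\theta(x)\ge c$ on $J_t$, uniformly in $x\ne x_t$. Since $\sup|\delta|\to0$, the claim follows.

Consequently $(w_x+p_\theta(x)\delta)(\bar\varphi-\varphi^*)\le0$ almost everywhere. Summing over $x$ and integrating gives

$$
\int c_{\bar\varphi}\,\delta\,d\theta\le\int c_{\varphi^*}\,\delta\,d\theta+\mathrm{Reg}(\bar\varphi). \tag{C.5}
$$

*Step 2: the perturbation lowers coverage.* The function $c_{\varphi^*}$ jumps by $s_tp_t(x_t)$ at $t$. Since $W$ is odd and integrable, dominated convergence gives

$$
\Omega_t^2\int c_{\varphi^*}\,\delta_t\,d\theta\ \longrightarrow\ |m_t|\int_0^\infty W(y)\,dy\le-(1-2\varepsilon)\,\frac{\pi^2}3\,|m_t| .
$$

Choose $\varepsilon$ small relative to $\varepsilon_0$. Then (C.2), (C.4) and (C.5) imply, for large $n$,

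$$
\int c_{\bar\varphi}\,\delta\,d\theta\le-\varepsilon_0\,k^*\mathcal C(G)/\Lambda. \tag{C.6}
$$

*Step 3: amplifying the perturbation.* Let $\psi=c_1\sqrt\Lambda\,\delta$, with $c_1>0$ so small that $|\psi|\le g/4$ for all $n$. Each $\sqrt\Lambda\,\delta_t$ is a constant multiple of a wave packet with amplitude $\chi_t(\theta)/p_\theta(x_t)$ and frequencies $|\omega|\ge\Omega_t$. Apply Theorem 3.1(ii) to each summand of $\psi$, and let $r$ be the sum of the corrections.

For large $n$, the function $g_n=g+\psi+r$ is a density between $g/2$ and $3g/2$. Its prior $G_n$ satisfies $\mathrm{TV}(f^{\otimes n},f_{G_n}^{\otimes n})\le Cn^{-c}$. By (A.1), (C.4) and (C.6),

$$
\mathbb E_{G_n}\mathrm{Cov}_{G_n}(\tilde\varphi_n)
\le\mathrm{Cov}_G(\bar\varphi)+c_1\sqrt\Lambda\int c_{\bar\varphi}\,\delta\,d\theta+O(\Lambda^{-\infty})
\le1-\beta-\frac c{\sqrt\Lambda}.
$$

The argument applies unchanged along a subsequence. ∎

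**Lemma C.1.** *For every $\varepsilon\in(0,1/2)$ there is a real, odd Schwartz function $W(y)=\int_{|u|\ge1}\widehat W(u)e^{iuy}du$ such that*

$$
\frac{W(y)}y\ge-(1-\varepsilon)\quad\text{for }y\ne0,\qquad \int_0^\infty W(y)\,dy\le-(1-2\varepsilon)\frac{\pi^2}3 .
$$

*Proof.* Let $\varrho$ be the squared characteristic function of a smooth, even probability density supported on $[-1/2,1/2]$. It is an even Schwartz function with $0\le\varrho\le1$, $\varrho(0)=1$, and frequencies in $[-1,1]$. For $M>0$, set

$$
W(y)=(1-\varepsilon)\,y\,\varrho(y/M)\,\{F_N((1+1/M)y)-1\}.
$$

Its frequencies satisfy $|u|\ge(1+1/M)-1/M=1$. The pointwise bound holds because $F_N\ge0$.

Two integrations by parts and the Riemann–Lebesgue lemma give

$$
\int_0^\infty y\,\varrho(y/M)\cos\{m(1+1/M)y\}\,dy\to-\frac1{m^2}\qquad\text{as }M\to\infty .
$$

Hence $\int_0^\infty W\to-2(1-\varepsilon)\sum_{m\le N}\big(1-\frac m{N+1}\big)m^{-2}$. As $N\to\infty$, this tends to $-(1-\varepsilon)\pi^2/3$. Choose $N$ large and then $M$ large. ∎

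### C.3 Proof of Corollary 4.1

(i) Assumption 3.1 holds with $\lambda=\min\operatorname{supp}H$. Theorem 4.1 of Kim (2026) gives a threshold $k^*$ with coverage exactly $1-\beta$, and $k^*>0$ because $\beta>0$.

The posterior given $x$ is a mixture of $\mathrm{Gamma}(x+\kappa,1+\lambda')$ laws with $\lambda'\le U$. Hence $\sup_\theta\pi_G(\theta\mid x)\to0$ as $x\to\infty$. Each $\pi_G(\cdot\mid x)$ is analytic on $(0,\infty)$, is strictly monotone near $0$, and vanishes at infinity. So $\mathcal E$ is finite, and these functions have countably many critical values in total.

For $x\ne x'$, the equation $\pi_G(t\mid x)=\pi_G(t\mid x')$ fixes $t^{x-x'}$, so it has exactly one solution. Assumption 4.1 can therefore fail only for countably many thresholds, and each threshold corresponds to at most one $\beta$.

For a single Gamma law, $t\,\partial_\theta\log\pi_G(t\mid x)=x+\kappa-1-(1+\lambda)t$. If $x+\kappa>1$, a nonempty oracle set has one endpoint on each side of the mode. If $x+\kappa=1$, it has the form $[0,t]$. In both cases, the sum of $t\,|\partial_\theta\log\pi_G(t\mid x)|$ over its positive endpoints equals $1+\lambda$ times its length. Thus

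$$
\mathcal C(G)=\frac{\pi^2(1+\lambda)}{3\,\tau(\lambda)}\,R^*(G),
$$

which is (1.2).

(ii) Let $\widehat G$ be the smooth NPMLE, $\tilde\varphi_n$ its plug-in rule, and $\hat k$ its threshold, so that $\mathrm{Cov}_{\widehat G}(\tilde\varphi_n)=1-\beta$. Put $\Delta_n=\mathrm{TV}(\widehat G,G)$. Theorem 3.3 of Kim (2026) gives $\mathbb E_G\Delta_n=O(n^{-c})$. Also $\mathrm{Cov}_G(\tilde\varphi_n)\ge1-\beta-\Delta_n$.

Let $t_0$ be the $1-\beta/2$ quantile of $\mathrm{Gamma}(\kappa,L)$. Then

$$
\beta=\mathbb P_{\widehat G}\{\pi_{\widehat G}(\theta\mid X)<\hat k\}\le\beta/2+\hat kt_0,
$$

so $\hat k\ge\beta/(2t_0)$. The plug-in sets have length at most $1/\hat k$, and the oracle sets have length at most $1/k^*$. Since $\tilde\varphi_n$ minimizes $\hat k\,\mathrm{Len}_{\widehat G}-\mathrm{Cov}_{\widehat G}$ over all rules,

$$
\mathrm{Len}_G(\tilde\varphi_n)\le\mathrm{Len}_{\widehat G}(\tilde\varphi_n)+\frac{\Delta_n}{\hat k}
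\le\mathrm{Len}_{\widehat G}(\varphi^*)+\frac{2\Delta_n}{\hat k}\le R^*(G)+C\Delta_n .
$$

Taking expectations verifies both hypotheses of Theorem 4.2. ∎
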